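\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fi}{\varphi}
\newcommand{\ser}{[\![u]\!]}
\newcommand{\lau}{(\!(u)\!)}
\newcommand{\ku}{\K\ser}
\newcommand{\kuu}{\K\lau}
\DeclareMathOperator{\rank}{rank}
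\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Equivariant symplectic cohomology at zero energy]{Equivariant symplectic cohomology of $\C^*$-manifolds\\ via reduction to zero energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localisation theorem of Ritter and \v{Z}ivanovi\'{c} for symplectic manifolds with a $\C^*$-action, and of their computation of equivariant symplectic cohomology. Localisation is obtained by setting the Novikov parameter to zero in the cone of one continuation map. The computation then follows from a rank count and an elementary splitting lemma. The argument uses no period filtration, no spectral sequence and, for free weights, no equivariant Seidel isomorphism. It does not need the Calabi--Yau or Fano hypothesis, and it shows that equivariant Floer cohomology is torsion-free at every generic slope.
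\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
This paper concerns the $S^1$-equivariant Floer theory of a {\bf symplectic $\C^*$-manifold} $(Y,\omega)$, in the sense of Ritter and \v{Z}ivanovi\'{c} \cite{RZ1}. So $Y$ is connected and non-compact, and it carries a $\C^*$-action $\Fi$ that is pseudoholomorphic for an $\omega$-compatible $I$ and has Hamiltonian $S^1$-part. Outside a compact set, $Y$ has a proper pseudoholomorphic map to the positive half of a symplectisation, taking the $S^1$-vector field to the Reeb field. Quiver varieties, semiprojective toric manifolds and negative vector bundles are examples. We keep the standing assumptions of \cite{RZ1}: $Y$ is weakly+ monotone, so that Floer theory is defined, and the moment map $H$ is proper and bounded below. The fixed locus $\F=\mathrm{Crit}(H)$ is compact.

In \cite{RZ3}, Ritter and \v{Z}ivanovi\'{c} prove that equivariant quantum cohomology and equivariant symplectic cohomology agree once the equivariant parameter is inverted. They go on to determine equivariant symplectic cohomology when $c_1(Y)\in\R_{\geq 0}[\omega]$. The first result rests on the period filtration of \cite{RZ2} and two nested spectral sequences. The second rests on equivariant Seidel isomorphisms and on estimates for the invariant factors of long composites of rotation maps. Our purpose is to derive both from Borel's localisation theorem and three short lemmas of linear algebra.

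\subsection{Overview of the equivariant models}
Write $\Fi_\theta$ for the time-$\theta$ flow of $H$, so $\Fi_1=\mathrm{id}$. Call $p>0$ a {\bf period} if $\Fi_p$ fixes some point outside $\F$, and a {\bf generic slope} otherwise. The periods are the positive multiples of finitely many numbers $1/m$ with $m\in\Z_{\geq1}$ \cite{RZ1}. A {\bf weight} $(a,b)\in\Z^2$ makes $S^1=\R/\Z$ act on loops in $Y$ by
\begin{equation}\label{action}
(\theta\cdot x)(t)=\Fi_{a\theta}(x(t-b\theta)).
\end{equation}
The weight is {\bf free} if $a\neq bp$ for every period $p$.

Let $\K$ be the Novikov field over a field $\B$ of characteristic zero, and put $\mathbb{F}=\kuu/u\ku$. A Hamiltonian $H_\lambda$ of generic slope $\lambda$ has an equivariant Floer complex $C$ for the action \eqref{action}, which is a free $\ku$-module of finite rank. The cohomologies of
\[
C,\qquad C_u:=C\otimes_{\ku}\kuu,\qquad C_u/uC
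\]
are denoted $E^{\diamondsuit}HF^*(H_\lambda)$, for $\diamondsuit=-,\infty,+$ respectively. Small slopes give $E^\diamondsuit QH^*(Y)$, and the direct limit over $\lambda$ is $E^\diamondsuit SH^*(Y)$. Continuation gives maps $E^\diamondsuit c^*_\lambda$ from $E^\diamondsuit QH^*(Y)$ to $E^\diamondsuit HF^*(H_\lambda)$, with limit $E^\diamondsuit c^*$. Gradings play no part below, and we omit grading shifts.

\subsection{Computation of equivariant symplectic cohomology}
The answer is expressed in terms of the non-equivariant theory, which is described by the following known result.

\begin{thm}[{\cite[Thm.1.1]{RZ1}}]\label{noneq}
The map $c^*:QH^*(Y)\to SH^*(Y)$ is surjective. Its kernel $E_0$ is the generalised $0$-eigenspace of quantum product by the rotation class $Q_\Fi$. If $c_1(Y)=0$, then $SH^*(Y)=0$.
\end{thm}

Abbreviate $y=\dim_\K H^*(Y)$, $r=\dim_\K SH^*(Y)$ and $e=\dim_\K E_0$, so that $y=r+e$. For $c_1(Y)\in\R_{\geq0}[\omega]$, the next two statements are \cite[Thm.1.6 and Thm.1.10]{RZ3}. We prove them without that hypothesis.

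\begin{thm}\label{main}
For a free weight, $E^\infty SH^*(Y)\cong E^\infty QH^*(Y)$, and there is a commutative diagram of $\ku$-modules with injective horizontal maps,
\[
\begin{tikzcd}[column sep=0.35in]
E^-QH^*(Y)\arrow[r,"E^-c^*"]\arrow[d,"\cong"'] & E^-SH^*(Y)\arrow[r,"u"]\arrow[d,"\cong"'] & E^\infty SH^*(Y)\arrow[d,"\cong"]\\
SH^*(Y)\ser\oplus E_0\ser\arrow[r,"\subset"] & SH^*(Y)\ser\oplus E_0\lau\arrow[r,"u"] & SH^*(Y)\lau\oplus E_0\lau.
\end{tikzcd}
\]
The maps labelled $u$ have cokernel $E^+SH^*(Y)\cong SH^*(Y)\otimes_\K\mathbb{F}$. The vertical maps depend on choices, but the summand $E_0\lau$ of $E^-SH^*(Y)$ does not: it is the largest submodule on which $u$ is invertible. If $c_1(Y)=0$, then $E^-SH^*(Y)\cong E^\infty SH^*(Y)$ and $E^+SH^*(Y)=0$.
\end{thm}

\begin{thm}\label{anyweight}
For every weight $(a,b)\neq(0,0)$,
\[
E^-SH^*(Y)\cong\ku^r\oplus\kuu^e,\qquad E^\infty SH^*(Y)\cong E^\infty QH^*(Y)\cong\kuu^y,\qquad E^+SH^*(Y)\cong\mathbb{F}^r.
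\]
\end{thm}

\subsection{Localisation theorem and torsion-freeness}
Behind these computations are two structural results. The first is \cite[Thm.1.14]{RZ3}.

\begin{thm}[Localisation theorem]\label{loc}
For a free weight, every map in the following commutative square is an isomorphism.
\[
\begin{tikzcd}[column sep=0.7in]
E^-QH^*(Y)_u\arrow[r,"(E^-c^*)_u"]\arrow[d,"u\otimes1"'] & E^-SH^*(Y)_u\arrow[d,"u\otimes1"]\\
E^\infty QH^*(Y)\arrow[r,"E^\infty c^*"] & E^\infty SH^*(Y)
\end{tikzcd}
\]
\end{thm}

The second is proved in \cite[Sec.6.8]{RZ3} for slopes just above an integer, where the case of general slopes is left open.

\begin{thm}[Torsion-freeness]\label{free}
For every weight $(a,b)\neq(0,0)$ and every generic slope $\lambda$, the $\ku$-module $E^-HF^*(H_\lambda)$ is free of rank $y$, and its reduction modulo $u$ is $HF^*(H_\lambda)$. In particular, $\dim_\K HF^*(H_\lambda)=y$.
\end{thm}

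The filtration by ideals and the Hilbert--Poincar\'{e} polynomial of \cite{RZ3} are recovered in Corollary~\ref{filtration}.

\subsection{The idea of the proof, and comparison with the literature}
We raise the slope by bending the Hamiltonian $\lambda H$ upwards, away from $\F$. The cone of the resulting continuation map involves only non-negative powers of the Novikov parameter $T$. At $T=0$ it is quasi-isomorphic to the equivariant Morse complex of the new $1$-orbits, which is acyclic after inverting $u$ because $S^1$ fixes none of them. A matrix cannot have smaller rank than its specialisation, so the localised cone itself is acyclic. Cylinders of positive energy never have to be examined, which is why no period filtration is needed.

\begin{ex}
For $Y=\C$, raising the slope past $1$ creates one circle of $1$-orbits, which \eqref{action} rotates with weight $a-b$. Its equivariant Morse complex has two generators, and the differential sends one to $\pm(a-b)u$ times the other. Inverting $u$ makes it acyclic exactly when $a\neq b$.
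\end{ex}

Localisation shows that $E^-HF^*(H_\lambda)$ has rank $y$. Setting $T=0$ once more shows that $\dim HF^*(H_\lambda)\leq y$, and this leaves no room for torsion. Finally, since $\ku$ is complete, the torsion-free module $E^-SH^*(Y)$ splits into a free part and a divisible part, and reducing modulo $u$ identifies both.

\begin{rmk}[Earlier work]
Localisation for Liouville manifolds, with weight $(0,1)$, is due to Zhao \cite{Zhao} and to Albers--Cieliebak--Frauenfelder \cite{ACF}. The idea of applying Borel's theorem to Morse--Bott manifolds of $1$-orbits is taken from \cite{RZ3}. Cant--Kilgore--Zhang \cite[Thm.1.14(c)]{CKZ} prove that cones of continuation maps are torsion for finite group actions on aspherical fillings, using local Floer cohomology. Reduction modulo positive powers of $T$ is a standard device (see \cite{FOOO}), and it also produces the first page of the energy spectral sequence in \cite{RZ2}. The rank count imitates the classical criterion for equivariant formality \cite{Borel}. Lemma~\ref{split} is a version of the Pr\"{u}fer--Kaplansky theorem on modules over complete discrete valuation rings \cite{Kap}.
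\end{rmk}

\begin{rmk}[What is assumed]
We take as given the construction of the Floer complexes and continuation maps that define the groups above. It is the one used in \cite{RZ3}, and we recall it in Section~\ref{conventions}. The other inputs are Theorem~\ref{noneq}, Borel's theorem, and Frankel's equality $\dim H^*(\F)=\dim H^*(Y)$. None of the structural results of \cite{RZ3} is used.
\end{rmk}

\section{Algebra: three lemmas}

By a complex we mean a module with an endomorphism $d$ satisfying $d^2=0$.

\begin{lm}[Specialisation]\label{spec}
Let $L,L'$ be fields, let $A\subset L$ be a subring, and let $\rho:A\to L'$ be a ring homomorphism. If $C$ is a complex which is free of finite rank over $A$, then
\[
\dim_L H(C\otimes_A L)\leq\dim_{L'}H(C\otimes_\rho L').
\]
\end{lm}
\begin{proof}
The two sides equal $\rank C-2\rank d$ and $\rank C-2\rank\rho(d)$. A minor of $d$ whose image under $\rho$ is non-zero is itself non-zero, so $\rank d\geq\rank\rho(d)$.
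\end{proof}

\begin{lm}[Counting torsion]\label{count}
Let $C$ be a complex which is free of finite rank over $\ku$, and let $W=H(C)$. If $\dim_\K H(C/uC)\leq\rank W$, then $W$ is free and $W/uW\to H(C/uC)$ is an isomorphism.
\end{lm}
\begin{proof}
Write $W$ as the sum of a free module and $\tau$ non-zero cyclic torsion modules. The sequence $0\to C\xrightarrow{u}C\to C/uC\to0$ gives an exact sequence
\[
0\to W/uW\to H(C/uC)\to\ker(u:W\to W)\to0.
\]
Hence $\dim_\K H(C/uC)=\rank W+2\tau$, which forces $\tau=0$.
\end{proof}

\begin{lm}[Splitting]\label{split}
Let $c:V\to M$ be a homomorphism of $\ku$-modules, with $V$ free of finite rank and $M$ torsion-free. Suppose that the induced map $\overline{c}:V/uV\to M/uM$ is surjective. Pick $n_1,\ldots,n_r\in V$ mapping to a basis of $M/uM$, let $N\subset V$ be their span, and put
\[
D=\bigcap_{j\geq0}u^jM,\qquad V_0=c^{-1}(D).
\]
\begin{enumerate}
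\item $D$ is the largest submodule of $M$ on which $u$ is invertible.
\item $N$ is free on the $n_i$, the map $c|_N$ is injective, $M=c(N)\oplus D$, and $V=N\oplus V_0$.
\item $V_0$ is free, and $V_0/uV_0=\ker\overline{c}$.
\item If $c_u:V_u\to M_u$ is an isomorphism, then it identifies $(V_0)_u$ with $D$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Given $x\in D$, write $x=u^{j+1}x_j$ for each $j\geq0$. Since $M$ is torsion-free, $x_0=u^jx_j$ for all $j$, so $x_0\in D$. Thus $u$ is bijective on $D$. Conversely, any submodule $D'$ with $uD'=D'$ lies in $D$.

(2) Put $m_i=c(n_i)$. Any $m\in M$ is a $\K$-linear combination of the $m_i$ plus $um'$, for some $m'\in M$. Repeating this with $m'$, and so on, produces power series $\alpha_i\in\ku$ such that $m-\sum\alpha_im_i\in u^jM$ for all $j$. Hence $M=c(N)+D$.

Now let $\alpha_i\in\ku$ be arbitrary, not all zero. Write $\alpha_i=u^j\beta_i$, with at least one $\beta_i$ a unit. Then $\sum\beta_im_i\notin uM$, so $\sum\alpha_im_i\notin u^{j+1}M$ by torsion-freeness. In particular $\sum\alpha_im_i\notin D$. This proves the first three claims, and the fourth follows by taking preimages under $c$.

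(3) $V_0$ is a submodule of $V$, hence free. The map $\overline{c}$ is bijective on $N/uN$, and it vanishes on $V_0/uV_0$ because $D\subset uM$.

(4) By (2), $c$ is the direct sum of $N\cong c(N)$ and $V_0\to D$. By (1), $D_u=D$.
\end{proof}

\section{Equivariant Floer theory: conventions}\label{conventions}

\subsection{Background on the complexes}
We use the Morse--Bott--Floer model of \cite[Appendices]{RZ2}, parametrised over the Borel construction as in \cite{LJ} and \cite[Sec.5]{RZ3}. The Novikov field is\footnote{If a second formal variable is adjoined to record $c_1(Y)$, one keeps it when setting $T=0$, and the proofs are unchanged.}
\[
\K=\Big\{\textstyle\sum n_jT^{a_j}:n_j\in\B,\ a_j\in\R,\ a_j\to\infty\Big\}.
\]
Let $\K_{\geq0}$ be the subring where all $a_j\geq0$. {\bf Setting $T=0$} means applying the ring homomorphism $\K_{\geq0}\to\B$ which takes the coefficient of $T^0$, or its extension $\K_{\geq0}\ser\to\B\ser$.

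Let $K$ be a function of $H$, with generic slope $\lambda$ at infinity, whose $1$-orbits form a closed Morse--Bott manifold $\OO(K)$. The action \eqref{action} preserves $\OO(K)$. The complex $C(K)$ is freely generated over $\ku$ by the finitely many critical points of an auxiliary Morse function on $\OO(K)$. Its differential counts rigid {\bf cascades} modulo $S^1$. These consist of Morse trajectories in $S^\infty\times\OO(K)$, joined by Floer cylinders $v:\R\times S^1\to Y$. The almost complex structures depend on $S^\infty$ and agree with $I$ at infinity. The Hamiltonian is not perturbed.

A homotopy $K_s$ from $K_-$ (for $s\ll0$) to $K_+$ (for $s\gg0$), whose slope at infinity is non-increasing in $s$, defines a continuation map $C(K_+)\to C(K_-)$. It counts cascades in which one of the cylinders solves the equation for $K_s$. On cohomology, the complexes and the continuation maps depend only on the slopes. We abbreviate
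\[
W_\lambda=E^-HF^*(H_\lambda)=H(C(K)),\qquad V=E^-QH^*(Y),\qquad M=E^-SH^*(Y)=\varinjlim W_\lambda.
\]
For $\delta>0$ smaller than all periods, $W_\delta=V=H^*_{S^1}(Y;\K)\otimes_{\K[u]}\ku$, where $S^1$ acts on $Y$ by $\Fi^a$. Reducing the complexes and maps modulo $u$ gives their non-equivariant versions. Localisation is exact and commutes with direct limits, so each $E^\infty$-group is the $u$-localisation of the corresponding $E^-$-group.

\subsection{Energy}
A cascade is counted with weight $\pm T^E$, where $E$ is the sum of the topological energies of its cylinders. For a cylinder $v$ with asymptotic orbits $x_\pm$ as $s\to\pm\infty$, this energy is
\begin{equation}\label{energy}
E(v):=\int v^*\omega+K_-(x_-)-K_+(x_+)=\int|\partial_sv|^2\,ds\,dt-\int(\partial_sK_s)(v)\,ds\,dt.
\end{equation}
The second equality is Floer's equation together with Stokes' theorem. Therefore, if $\partial_sK_s\leq0$ everywhere, then $E(v)\geq0$, and $E(v)=0$ forces $v$ to be independent of $s$.

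In particular, the differential of $C(K)$ has entries in $\K_{\geq0}\ser$. Let $\overline{C}(K)$ be the complex over $\B\ser$ obtained by setting $T=0$. It counts the cascades with no $s$-dependent cylinder, and these are just the Morse trajectories for the Borel construction of $\OO(K)$. Thus
\begin{equation}\label{morse}
\overline{C}(K)=MC^*_{S^1}(\OO(K);\LL)\otimes_{\B[u]}\B\ser,
\end{equation}
where $MC^*_{S^1}$ is the equivariant Morse complex and $\LL$ is the rank one local system of orientation signs. The complex $MC^*_{S^1}(\OO(K);\LL)$ is $\Z$-graded by the Morse index, with $|u|=2$. It is a direct sum over the components of $\OO(K)$, and it computes $H^*_{S^1}(\OO(K);\LL)$. Modulo $u$, it is the ordinary Morse complex with coefficients in $\LL$.

\section{Structural results for equivariant Floer cohomology}

\subsection{Two classical facts}
The first is the fixed-point-free case of Borel's theorem \cite{Borel}, with local coefficients.

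\begin{lm}\label{borel}
Let $S^1$ act without fixed points on a closed manifold $B$, and let $\LL$ be a local system of $\B$-vector spaces on the Borel construction. Then $H^m_{S^1}(B;\LL)=0$ for all large $m$.
\end{lm}
\begin{proof}
By the slice theorem, $B$ is covered by finitely many open tubes $S^1\times_\Gamma U$, where $\Gamma$ is finite and $U$ is a disc. An invariant open subset of such a tube has the form $S^1\times_\Gamma U'$. Since $\mathrm{char}\,\B=0$, its equivariant cohomology is $H^*(U';\LL)^\Gamma$, which vanishes above degree $\dim B$. Now apply Mayer--Vietoris, adding one tube at a time.
\end{proof}

The second is Frankel's equality $\dim H^*(\F)=y$, which holds because $H$ is a perfect Morse--Bott function (\cite{Frankel}; see \cite[Sec.1.1]{RZ1} for our setting). It implies that, for every weight,
\begin{equation}\label{rankV}
\rank V=y.
\end{equation}
Indeed, if $a=0$ then $V=H^*(Y)\ser$. If $a\neq0$, then $Y$ retracts equivariantly onto a compact sublevel set of $H$, and Borel's theorem gives $V_u\cong H^*(\F)\lau$.

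\subsection{The cone of a continuation map}

\begin{prop}\label{cone}
Let $\lambda<\mu$ be generic slopes, and suppose that $a\neq bp$ for every period $p\in(\lambda,\mu)$. Then the continuation map $W_\lambda\to W_\mu$ becomes an isomorphism after $u$-localisation.
\end{prop}
\begin{proof}
{\bf Step 1: the Hamiltonians.} Fix $R>\max_\F H$. Choose a smooth function $g\geq0$ with $g=0$ on $(-\infty,R]$, $g''>0$ on $(R,R+1)$, and $g'=\mu-\lambda$ on $[R+1,\infty)$. Put
\[
K_+=\lambda H,\qquad K_-=\lambda H+g(H).
\]
The time-one map of $K_-$ is $\psi(q)=\Fi_{\lambda+g'(H(q))}(q)$. Identifying $1$-orbits with their initial points,
\[
\OO(K_+)=\F,\qquad\OO(K_-)=\F\sqcup B,\qquad B=\bigsqcup_p B_p,\qquad B_p=\Fix(\Fi_p)\cap\{H=h_p\}.
\]
Here $p$ runs over the finitely many periods in $(\lambda,\mu)$, and $h_p\in(R,R+1)$ is defined by $\lambda+g'(h_p)=p$. Each $B_p$ is a closed manifold, possibly empty, because $H$ is proper and $\nabla H$ is tangent to $\Fix(\Fi_p)$ and non-zero along $B_p$.

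These manifolds are Morse--Bott. Along $\F$, both time-one maps have derivative $d\Fi_\lambda$, whose fixed vectors form $T\Fix(\Fi_\lambda)=T\F$. At a point of $B_p$, the equation $d\psi(\xi)=\xi$ reads
\[
(1-d\Fi_p)\,\xi=g''(h_p)\,dH(\xi)\,X_H.
\]
The right-hand side lies in the kernel of $1-d\Fi_p$. That kernel meets the image of $1-d\Fi_p$ trivially, since $d\Fi_p$ has finite order. So both sides vanish, which says that $\xi\in TB_p$.

{\bf Step 2: the new orbits.} The orbit through $q\in B_p$ is $x(t)=\Fi_{pt}(q)$, so $\theta\cdot x$ is the orbit through $\Fi_{(a-bp)\theta}(q)$. As $a\neq bp$ and $q\notin\F$, the action on $B$ has no fixed points. By \eqref{morse},
\[
\overline{C}(K_+)=\overline{C}_\F,\qquad\overline{C}(K_-)=\overline{C}_\F\oplus\overline{C}_B,
\]
where the summands are the completed equivariant Morse complexes of $\F$ and $B$, and we use the same Morse data on both copies of $\F$. By Lemma~\ref{borel}, a power of $u$ annihilates $H^*_{S^1}(B;\LL)$. Hence $\overline{C}_B\otimes\B\lau$ is acyclic.

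{\bf Step 3: the continuation map at $T=0$.} Let $f:C(K_+)\to C(K_-)$ be defined by
\[
K_s=\lambda H+\chi(s)\,g(H),
\]
where $\chi'\leq0$, $\chi=1$ for $s\ll0$, and $\chi=0$ for $s\gg0$. Then $\partial_sK_s\leq0$, so $f$ has entries in $\K_{\geq0}\ser$.

By \eqref{energy}, every cylinder in a cascade of weight $T^0$ is independent of $s$. The continuation cylinder therefore equals its asymptote $x_+$, so it is constant at a point of $\F$. Conversely, $K_s=\lambda H$ near $\F$ for all $s$. So each such constant is a solution of energy zero, and it is regular, being a trivial cylinder for the Morse--Bott Hamiltonian $\lambda H$. The cascades of weight $T^0$ are thus exactly the trajectories of a continuation map $\kappa$ in the equivariant Morse theory of $\F$. In other words, setting $T=0$ turns $f$ into
\[
\overline{f}=(\kappa,0):\overline{C}_\F\to\overline{C}_\F\oplus\overline{C}_B,
\]
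where $\kappa$ is a quasi-isomorphism.

{\bf Step 4: specialisation.} The cone of $f$ is defined over $\K_{\geq0}\ser$, and it is free of finite rank. At $T=0$ it becomes $\mathrm{Cone}(\kappa)\oplus\overline{C}_B$, which is acyclic over $\B\lau$ by Steps 2 and 3. Apply Lemma~\ref{spec} with $A=\K_{\geq0}\ser$, $L=\kuu$ and $L'=\B\lau$. It shows that the cone of $f$ is acyclic over $\kuu$, as required.
\end{proof}

\subsection{The localisation theorem}

\begin{proof}[Proof of Theorem~\ref{loc}]
For a free weight, Proposition~\ref{cone} applies to all pairs of generic slopes. So $V_u\to(W_\lambda)_u$ is an isomorphism for every generic $\lambda$, and passing to the direct limit shows that $V_u\to M_u$ is an isomorphism. This is the top map of the square. The vertical maps are $u$ times the natural identifications of $E^\infty$ with the localisation of $E^-$. Hence they are isomorphisms, the square commutes, and the bottom map is an isomorphism too.
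\end{proof}

\subsection{Torsion-freeness}

\begin{lm}\label{tf}
For any weight and any generic $\lambda$, if $\rank W_\lambda=y$, then $W_\lambda$ is free and $W_\lambda/uW_\lambda=HF^*(H_\lambda)$.
\end{lm}
\begin{proof}
Use the Hamiltonian $\lambda H$, whose manifold of $1$-orbits is $\F$. The local system $\LL$ is trivial on $\F$. Indeed, $T\F$ is a complex bundle and the linearised flow along $\F$ is complex linear, so the determinant lines that define $\LL$ have canonical complex orientations. By \eqref{morse}, setting $T=0$ in the non-equivariant complex $C(\lambda H)/uC(\lambda H)$ therefore gives the Morse complex of $\F$ over $\B$. Lemma~\ref{spec}, with $A=\K_{\geq0}$, yields
\[
\dim_\K HF^*(H_\lambda)\leq\dim_\B H^*(\F;\B)=y=\rank W_\lambda.
\]
Now apply Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free} for free weights]
By Proposition~\ref{cone} and \eqref{rankV}, $\rank W_\lambda=\rank V=y$ for all generic $\lambda$. So Lemma~\ref{tf} applies.
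\end{proof}

\section{Equivariant symplectic cohomology}

\subsection{The case of free weights}

\begin{proof}[Proof of Theorem~\ref{main}]
The first claim is Theorem~\ref{loc}. By Theorem~\ref{free}, $V$ is free with $V/uV=QH^*(Y)$. Taking the direct limit in the same theorem, $M$ is torsion-free with $M/uM=SH^*(Y)$. So $c:=E^-c^*:V\to M$ reduces modulo $u$ to $c^*$, which by Theorem~\ref{noneq} is surjective with kernel $E_0$. Lemma~\ref{split} now gives
\begin{equation}\label{decomp}
V=N\oplus V_0,\qquad M=c(N)\oplus D,\qquad M_u=c(N)_u\oplus D.
\end{equation}
Here $N\cong c(N)\cong SH^*(Y)\ser$, and lifting a basis of $V_0/uV_0=E_0$ gives $V_0\cong E_0\ser$. Since $c_u$ is an isomorphism, part (4) of the lemma identifies $c:V_0\to D$ with the inclusion $E_0\ser\subset E_0\lau$. This proves the diagram, and part (1) characterises $E_0\lau$.

The sequences $0\to C\xrightarrow{u}C_u\to C_u/uC\to0$ induce, in the direct limit, a long exact sequence
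\[
\cdots\to M\xrightarrow{u}M_u\to E^+SH^*(Y)\to M\xrightarrow{u}M_u\to\cdots.
\]
The map $u:M\to M_u$ is injective, as $M$ is torsion-free. Hence
\begin{equation}\label{plus}
E^+SH^*(Y)=M_u/uM\cong N_u/uN\cong SH^*(Y)\otimes_\K\mathbb{F}.
\end{equation}
If $c_1(Y)=0$, then $SH^*(Y)=0$. So $N=0$, $M=D=M_u$ and $E^+SH^*(Y)=0$.
\end{proof}

\subsection{The case of non-free weights}
For free weights, Theorem~\ref{anyweight} is contained in Theorem~\ref{main}. Suppose now that $(a,b)\neq(0,0)$ is not free. Then $b\neq0$, and $p_0=a/b$ is a period. The one further ingredient is Seidel's change of variables \cite{Sei}, in the equivariant form of Liebenschutz-Jones \cite{LJ}. We need it only for linear Hamiltonians, and only to compute a rank.

\begin{proof}[Proof of Theorems~\ref{anyweight} and~\ref{free} for non-free weights]
Fix an integer $k\geq p_0$ and a generic slope $\mu>k$. Then $\mu-k$ is generic, and the weight $(a-kb,b)$ is free because $p_0-k\leq0$. Consider the transformation of loops $x'(t)=\Fi_{-kt}(x(t))$. The identity
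\[
\Fi_{-kt}\,\Fi_{a\theta}(x(t-b\theta))=\Fi_{(a-kb)\theta}(x'(t-b\theta))
\]
shows that it intertwines the actions of weights $(a,b)$ and $(a-kb,b)$. It fixes $\F$ pointwise. It carries Floer's equation for $(\mu H,J_t)$ to Floer's equation for $((\mu-k)H,\Fi_{kt}^*J_t)$, and $\Fi_{kt}^*J_t=I$ at infinity. It preserves energy and identifies the linearised operators. So it identifies all cascades, and hence identifies $C(\mu H)$ for the weight $(a,b)$ with $C((\mu-k)H)$ for the weight $(a-kb,b)$. By the free case, $\rank W_\mu=y$.

Proposition~\ref{cone} applies to any two generic slopes on the same side of $p_0$. So $\rank W_\lambda=\rank V=y$ for $\lambda<p_0$, and $\rank W_\lambda=\rank W_\mu=y$ for $\lambda>p_0$. Lemma~\ref{tf} now gives Theorem~\ref{free}. Proposition~\ref{cone} also gives $M_u\cong(W_\mu)_u\cong\kuu^y\cong V_u$.

The derivations of \eqref{decomp} and \eqref{plus} used only Theorems~\ref{noneq} and~\ref{free}, so they remain valid. In them $N\cong\ku^r$, and $D$ is a $\kuu$-vector space of dimension $y-r=e$. This proves Theorem~\ref{anyweight}.
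\end{proof}

\subsection{The filtration and its Hilbert--Poincar\'{e} polynomial}
For generic $\lambda$ and $j\geq0$, put
\[
\FF_j^\lambda=(E^-c_\lambda^*)^{-1}(u^jW_\lambda)\subset V,
\]
and let $\PP_j^\lambda$ be its image in $V/uV=QH^*(Y)$. This is the filtration of \cite{RZ3}. There one first divides $W_\lambda$ by its torsion, which Theorem~\ref{free} makes unnecessary.

\begin{cor}\label{filtration}
For a free weight, $E^-c^*_\lambda$ is injective, with invariant factors $u^{j_1},\ldots,u^{j_y}$ for some integers $j_i\geq0$. The submodules $\FF_j^\lambda$ decrease in $j$, increase in $\lambda$, and satisfy $u\FF_j^\lambda=\FF_{j+1}^\lambda\cap uV$. The Hilbert--Poincar\'{e} series of the induced filtration on $QH^*(Y)$ is the polynomial
\[
\sum_{j\geq0}\dim_\K(\PP_j^\lambda/\PP_{j+1}^\lambda)\,t^j=t^{j_1}+\cdots+t^{j_y}.
\]
If $b=0$, then $\FF_j^\lambda\subset E^-QH^*(Y)$ and $\PP_j^\lambda\subset QH^*(Y)$ are ideals for the quantum products.
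\end{cor}
\begin{proof}
The map $E^-c^*_\lambda$ goes between free modules of rank $y$ and localises to an isomorphism. So it has Smith normal form $\mathrm{diag}(u^{j_1},\ldots,u^{j_y})$, in some basis $v_1,\ldots,v_y$ of $V$ and some basis of $W_\lambda$. Then
\[
\FF_j^\lambda=\bigoplus_i u^{\max(j-j_i,\,0)}\,\ku\,v_i,\qquad\PP_j^\lambda=\mathrm{span}_\K\{[v_i]:j_i\geq j\}.
\]
These formulas give the relations in $j$ and the polynomial. Monotonicity in $\lambda$ holds because continuation maps are $\ku$-linear and compatible with composition.

When $b=0$, the action \eqref{action} does not move the domain of a cylinder. The usual count of cylinders with one marked point then makes $W_\lambda$ a module over the $\ku$-algebra $V$, compatibly with continuation maps (as in \cite{Ritter}). So $\FF_j^\lambda$ is the preimage of a $V$-submodule under a $V$-linear map, and it is an ideal. So is its image in the quotient ring $V/uV$.
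\end{proof}

\end{document}
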